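# Connecting orbits of indefinite Lagrangians with nonlinear Noether charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caponio and Corona proved existence and multiplicity of solutions joining two points for an indefinite Lagrangian with one symmetry, an affine Noether charge and quadratic growth. We prove both results for nonlinear charges, for any number of commuting symmetries, and with no upper bound on growth. A minimizer exists even if the Lagrangian is only continuous in the position. For Lorentz–Finsler metrics we derive the compactness hypothesis from geometric conditions. For a spacetime with a complete timelike Killing field we characterize it exactly: pseudocoercivity is equivalent to global hyperbolicity together with completeness of the associated Riemannian metric. This strictly weakens the hypothesis of a complete Cauchy hypersurface in the theorem of Candela, Flores and Sánchez.

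## 1. Introduction

### 1.1. Known results

Giannoni and Piccione [GP] found geodesics joining two points of a stationary Lorentzian manifold by restricting the action to curves of constant Noether charge. With Sampalmieri [GPS] they treated semi-Riemannian metrics of index $k$ with $k$ Killing fields. The charges there are linear.

Caponio and Corona [CC] extended [GP] to $C^1$ Lagrangians $L$ with a symmetry $K$, under three assumptions:

1. The charge is affine, $\partial_vL[K]=Q(v)+d(x)$, and $Q(K)<0$.
2. $L-Q^2/Q(K)$ is fibrewise strongly convex and satisfies quadratic growth conditions.
3. Several coefficients are bounded uniformly on the manifold.

Consider the action on the $H^1$ curves of constant charge from $p$ to $q$. They prove that it has a minimizer, which is a solution, if the charge is bounded on a nonempty sublevel [CC, Theorem 5.7]. If this holds for every sublevel, $K$ is complete and the manifold is not contractible, there are solutions with action tending to $+\infty$ [CC, Theorem 6.3]. The charge bound and assumption 3 can be replaced by precompactness of the sublevels in the uniform topology [CC, Corollary 7.8]. Precompactness of all sublevels is called *pseudocoercivity*.

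In their introduction they predict that the regularity of $L$ and the linearity of the charge can be relaxed, at least for the existence of a minimizer. The sequel [CCGP], on solutions of fixed energy, keeps the charge affine. It also observes, in §2.1, how restrictive this is: a Lorentz–Finsler metric which is $C^2$ off the zero section and has such a charge must be Lorentzian.

The best geometric criterion I know is due to Candela, Flores and Sánchez [CFS]. A globally hyperbolic spacetime with a complete timelike Killing field and a *complete* smooth spacelike Cauchy hypersurface is pseudocoercive, and hence geodesically connected. Bartolo and Caponio [BC] recently treated causal Killing fields, again assuming a complete Cauchy hypersurface. Conversely, pseudocoercivity implies global hyperbolicity [GP, CFS]; see also [CCGP, Appendix B].

### 1.2. Setting

Let $M$ be a connected smooth manifold, embedded as a closed submanifold of a Euclidean space $\mathbb E$. Norms and lengths refer to this embedding, but none of our hypotheses depends on it.

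Let $K_1,\dots,K_k$, with $1\le k<\dim M$, be commuting, pointwise independent $C^1$ vector fields. They need not be complete. For $a\in\mathbb R^k$ put $Ka=\sum a_iK_i$, and let $\psi^a=\psi(a,\cdot)$ be the time-one map of $Ka$. Let $V_x$ be the span of the $K_i(x)$, and let $|v|_\perp$ be the distance from $v\in T_xM$ to $V_x$.

Let $L:TM\to\mathbb R$ be continuous, with continuous fibre derivative $\partial_vL$, and invariant under the maps $d\psi^a$. Its *charge* is
$$N(v)=\big(\partial_vL(v)[K_i]\big)_{i=1}^k\in\mathbb R^k .$$
A function $f$ on a vector space is *superlinear* if $f(u)/|u|\to+\infty$ as $|u|\to\infty$. Throughout the paper we make two pointwise assumptions.

**(H1)** For every $v\in TM$, the function $a\mapsto-L(v+Ka)$ is strictly convex and superlinear.

This allows us to define the *Routhian*
$$R_\mu(v)=\max_{a\in\mathbb R^k}\big(L(v+Ka)-\mu\cdot a\big),\qquad \mu\in\mathbb R^k .$$
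It satisfies $R_\mu(v+Ka)=R_\mu(v)+\mu\cdot a$.

**(H2)** For all $\mu$ and $x$, the function $R_\mu$ is strictly convex and superlinear on one, and hence on every, complement of $V_x$ in $T_xM$.

Fix $p,q\in M$. Let $\Omega$ be the space of continuous paths $[0,1]\to M$ from $p$ to $q$, with the uniform topology. Let $\Omega^1$ be the space of $C^1$ such paths, with the $C^1$ topology. Fix a nonempty union $\mathcal O\subset\Omega$ of homotopy classes; the main case is $\mathcal O=\Omega$. Put
$$A(z)=\int_0^1L(\dot z)\,ds,\qquad \mathcal N=\{z\in\Omega^1\cap\mathcal O: N(\dot z)\text{ is a constant }\mu_z\},$$
and $\mathcal N^c=\{z\in\mathcal N:A(z)\le c\}$. These sets carry the $C^1$ topology.

A *solution* is a curve $z\in\Omega^1$ for which, in charts, $\partial_vL(\dot z)$ is $C^1$ and the Euler–Lagrange equation holds.

**Definition.** $\mathcal N^c$ is *bounded* if there are a compact set $C\subset M$ and $B>0$ such that every $z\in\mathcal N^c$ satisfies
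$$z([0,1])\subset C,\qquad |\mu_z|\le B,\qquad \int_0^1|\dot z|_\perp\,ds\le B .$$

For compact $X\subset\mathcal N$, let $\operatorname{cat}X$ be the least number of relatively open subsets of $X$, each contractible in $\mathcal O$, that cover $X$.

### 1.3. New results

**Theorem A.** Suppose $L\in C^1(TM)$.

- **(a)** If some $\mathcal N^c$ is nonempty and bounded, then $A$ attains its minimum on $\mathcal N$ at a solution.
- **(b)** If $\mathcal N^c$ is bounded, then it contains at least $\operatorname{cat}X$ solutions, for every compact $X\subset\mathcal N^c$.
- **(c)** Suppose that the $K_i$ are complete, every $\mathcal N^c$ is bounded, and $H_*(\mathcal O;\mathbb F)$ is infinite-dimensional for some field $\mathbb F$. Then $\mathcal N$ contains solutions with action tending to $+\infty$. The homological condition holds if $\mathcal O=\Omega$ and $M$ is not contractible.

Section 6 shows that this contains the main theorems of [CC]. It removes the affine charge, the quadratic growth conditions and the restriction $k=1$, and it replaces strong convexity by strict convexity and superlinearity. The next theorem relaxes the regularity as well, and so confirms both parts of the prediction in [CC].

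**Theorem B.** Assume only that $L$ and $\partial_vL$ are continuous. If some $\mathcal N^c$ is nonempty and bounded, then $A$ attains its minimum among the Lipschitz curves in $\mathcal O$ with almost everywhere constant charge. This minimum equals $\inf_{\mathcal N}A$.

In the following case boundedness is automatic.

**Corollary C.** Let $S$ be a connected complete Riemannian manifold, and let $L(\nu,a)$ be a $C^1$ function on $TS\times\mathbb R^k$. Suppose $L$ is strictly convex and superlinear in $\nu$, and $-L$ is strictly convex and superlinear in $a$. If $S$ is not compact, suppose also that for each $r$ there is $b_r>0$ with $L(\nu,a)\ge|\nu|/b_r-b_r$ whenever $|a|\le r$.

Then any two points of $S\times\mathbb R^k$ are joined by a solution for the Lagrangian $L(\dot x,\dot t)$. If $S$ is not contractible, they are joined by solutions with action tending to $+\infty$.

Now let $k=1$, and let $L\in C^1(TM)$ be positively homogeneous of degree two. Define
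$$\mathcal C_\pm=\{v: L(v)\le0,\ \pm N(v)\le0\},\qquad W=2R_0-L .$$
The function $W$ is positive off the zero section (Section 7).

- We call $L$ *globally hyperbolic* if, for each sign and all $p,q$, the $C^1$ curves from $p$ to $q$ with velocity in $\mathcal C_\pm$ have uniformly bounded length.
- We call $W$ *complete* if, for all $p$ and $\rho$, the $C^1$ curves starting at $p$ with $\int\sqrt{W(\dot z)}\le\rho$ stay in a compact set.

**Theorem D.** In this homogeneous setting, let $K$ be complete and $\mathcal O=\Omega$.

- **(a)** If $L$ is globally hyperbolic and $W$ is complete, then $\mathcal N^c$ is bounded for all $p,q,c$. Hence any two points are joined by a geodesic. If $M$ is not contractible, they are joined by geodesics with action tending to $+\infty$.
- **(b)** Conversely, if $\mathcal N^c$ is bounded for all $p,q,c$, then $L$ is globally hyperbolic. If also $L(-v)=L(v)$, then $W$ is complete.

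Conditions (H1) and (H2) hold for every Lorentz–Finsler metric in Beem's sense [Be] with a Killing field such that $g_v(K,K)<0$ for all $v\ne0$. Here $g_v=\frac12\partial_v^2L(v)$. This class includes smooth non-quadratic metrics (Section 8). The theorem also improves the known Lorentzian criterion.

**Corollary E.** Let $(M,g)$ be a smooth Lorentzian manifold with a timelike Killing field $K$, and put
$$g_R=g-2\,\frac{g(K,\cdot)^2}{g(K,K)}.$$
The following are equivalent:

1. $K$ is complete and the action is pseudocoercive for all $p,q$.
2. $(M,g)$ is globally hyperbolic and $g_R$ is complete.

Under these conditions $M$ is geodesically connected. They follow from the hypotheses of [CFS], and they hold in a spacetime that has no complete spacelike Cauchy hypersurface.

We do not treat non-commuting symmetries, or Killing fields that become lightlike as in [BC].

**Method.** With a nonlinear charge, $N$ is only continuous, and without growth conditions $A$ need not be defined on $H^1$. We therefore work with $C^1$ curves. A reparametrization reduces all speeds below a fixed constant without increasing the action, and one descent step then gives a deformation lemma.

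Several ingredients come from earlier work. The use of time changes is borrowed from the Lipschitz regularity theory of autonomous problems [CV, AAB]. The projection onto $\mathcal N$ generalizes those of [GP, CC]. The formula for the reduced action as a minimum over charges appears for Lorentzian metrics in [BC]. The comparison with lightlike curves in Section 7 follows an idea of [CFS]. For convex Lagrangians, Abbondandolo and Figalli [AF] removed quadratic growth by a different method.

## 2. The Routhian and the projection onto $\mathcal N$

The domain of $\psi$ is open, contains $\{0\}\times M$, and is star-shaped in $a$. It is all of $\mathbb R^k\times M$ if the fields are complete. Since the fields commute, $d\psi^a(Kb)=Kb$ and $\partial_a\psi(a,x)b=Kb$. So for $C^1$ maps $\varphi$ and $z$,
$$\frac d{ds}\psi(\varphi,z)=d\psi^{\varphi}(\dot z+K\dot\varphi).\tag{1}$$

Let $\tau(\mu,v)$ be the maximizer in the definition of $R_\mu(v)$. It is the unique solution of $N(v+K\tau)=\mu$. The maps $d\psi^a$ preserve $N$, $R_\mu$ and $\tau$. Put
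$$E_\mu(v)=\partial_vR_\mu(v)[v]-R_\mu(v).$$

**Lemma 1.**

1. The functions $\tau$ and $R$ are continuous, $\partial_\mu R=-\tau$, and $\partial_vR_\mu(v)=\partial_vL(v+K\tau)$. The function $R$ is strictly convex in $\mu$. If $L$ is $C^1$, so is $R$.
2. We have $R_\mu\ge L$. The functions $R_\mu(v)-L(v)$, $|\tau(\mu,v)|$ and $|\mu-N(v)|$ have the same zeros.
3. The map $\partial_vL$ is injective on each $T_xM$.
4. $R_0(v)$ and $E_\mu(v)$ do not change when $Ka$ is added to $v$. Both tend to $+\infty$ as $|v|_\perp\to\infty$, uniformly for $(\mu,x)$ in compact sets.

*Proof.* (1) If concave functions converge locally uniformly to a function with a unique maximizer, their maximizers converge to it. So $\tau$ and $R$ are continuous. The statements on derivatives follow from the envelope theorem for a maximum with a continuous maximizer. Finally, $R$ is convex in $\mu$, and its gradient $-\tau(\cdot,v)$ is injective because $N(v+K\tau)=\mu$. Hence it is strictly convex in $\mu$.

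(2) Take $a=0$ in the maximum, and use uniqueness of the maximizer.

(3) Suppose $\partial_vL(v)=\partial_vL(v')$. Then $v$ and $v'$ have the same charge $\mu$, and $\partial_vR_\mu(v)=\partial_vR_\mu(v')$. By (H2), $v'=v+Ka$ for some $a$. Then $a=\tau(\mu,v)=0$.

(4) The first claim follows from $R_\mu(v+Ka)=R_\mu(v)+\mu\cdot a$. For a unit vector $e\perp V_x$, the quotient $h_r=(R_\mu(re)-R_\mu(0))/r$ increases to $+\infty$ with $r$. By Dini's argument, the divergence is uniform on compact sets of $(\mu,x,e)$. This proves the claim for $R_0$. By convexity,
$$E_\mu(re)\ge\partial_vR_\mu(re)[e]-R_\mu(e)\ge h_r-R_\mu(e),$$
which proves it for $E_\mu$. ∎

Taking $a=-\mu/|\mu|$ in the maximum shows that, on each compact subset of $TM$,
$$R_\mu(v)\ge|\mu|-\text{const}.\tag{2}$$
So for $w\in\Omega^1$ we may define
$$J(w)=\min_\mu\int_0^1R_\mu(\dot w)\,ds .$$
The minimizer $\mu(w)$ is unique. It depends continuously on $w$, by the argument used for $\tau$, and it satisfies $\int_0^1\tau(\mu(w),\dot w)=0$. Put
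$$\varphi_w(s)=\int_0^s\tau(\mu(w),\dot w),\qquad \Pi w=\psi(\varphi_w,w).$$

The curve $\Pi w$ is always defined if the fields are complete. Where it is defined, it depends continuously on $w$ in $\Omega^1$, and it is homotopic to $w$ through $\psi(t\varphi_w,w)$. By (1) it has constant charge $\mu(w)$, and
$$A(\Pi w)=J(w).\tag{3}$$
For $z\in\mathcal N$ we have $\mu(z)=\mu_z$, $\varphi_z=0$ and $J(z)=A(z)$.

**Lemma 2.** Let $w_j\in\Omega^1$ have velocities in one compact subset of $TM$. Suppose $\int|N(\dot w_j)-\mu_j|\to0$ for some constants $\mu_j$. Then $J(w_j)-A(w_j)\to0$, and $\varphi_{w_j}\to0$ uniformly. In particular $\Pi w_j$ is defined for large $j$.

*Proof.* The $\mu_j$ are bounded. So are the $\mu(w_j)$, by (2) and $J(w_j)\le\int R_0(\dot w_j)$.

If two nonnegative continuous functions $f_1,f_2$ on a compact set have the same zeros, then for every $\varepsilon>0$ there is $C_\varepsilon$ with $f_1\le\varepsilon+C_\varepsilon f_2$. We apply this twice to the functions in Lemma 1(2). First,
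$$0\le\int(R_{\mu(w_j)}-L)(\dot w_j)\le\int(R_{\mu_j}-L)(\dot w_j)\to0 .$$
It then follows that $\int|\tau(\mu(w_j),\dot w_j)|\to0$. ∎

Let $\pi:U\to M$ be a smooth retraction of an open neighbourhood $U\subset\mathbb E$ of $M$. Extend $L$ and $R_\mu$ to $U\times\mathbb E$ by composing them with $d\pi$. Put
$$\Xi=\{\xi\in C^1([0,1],\mathbb E):\xi(0)=\xi(1)=0,\ \|\dot\xi\|_\infty\le1\}.$$

**Lemma 3.** For every $\Lambda$ there is $\delta_0\in(0,1)$ with the following property. If $z\in\mathcal N$, $|\dot z|\le\Lambda$, $\xi\in\Xi$ and $0\le\delta\le\delta_0$, then $z+\delta\xi$ lies in a fixed compact subset of $U$, and $\Pi\,\pi(z+\delta\xi)$ is defined and belongs to $\mathcal N$.

*Proof.* Such curves $z$ lie in a fixed compact subset of $M$, which gives the first claim. By uniform continuity, the charge of $\pi(z+\delta\xi)$ tends to $\mu_z$ as $\delta\to0$, uniformly in $s$, $z$ and $\xi$. A sequence of counterexamples with $\delta\to0$ would therefore contradict Lemma 2. ∎

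## 3. A uniform speed bound

Write $\mathcal N^c_\Lambda=\{z\in\mathcal N^c:\|\dot z\|_\infty\le\Lambda\}$.

**Proposition 4.** Suppose $\mathcal N^c$ is bounded. There is $\Lambda\ge1$ such that every compact $X\subset\mathcal N^c$ admits a homotopy $f_t:X\to\mathcal N^c$ with
$$f_0(z)=z,\qquad A(f_t(z))\le A(z),\qquad f_1(X)\subset\mathcal N^c_\Lambda .$$
In particular, $A$ is bounded below on $\mathcal N$.

*Proof.* Let $C$ and $B$ be as in the definition of boundedness.

*Step 1: reparametrization.* Let $e$ be the maximum of $E_\mu(v)$ over $|\mu|\le B$, $x\in C$ and $|v|_\perp\le4B$. By Lemma 1(4), there is $b\ge4B$ such that $E_\mu(v)\ge e$ whenever $|\mu|\le B$, $x\in C$ and $|v|_\perp=b$.

For $z\in X$ put $\sigma=|\dot z|_\perp$ and
$$\chi_+=\Big(\frac\sigma b-1\Big)_+,\qquad \chi_-=\Big(1-\frac\sigma{2B}\Big)_+,\qquad \rho=1+\chi_+-\frac{\int\chi_+}{\int\chi_-}\,\chi_- .$$
Since $\int\sigma\le B$, we have $\int\chi_+\le\frac14$ and $\int\chi_-\ge\frac12$. Hence $\rho\ge\frac12$ and $\int\rho=1$.

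Where $\rho>1$ we have $\sigma/\rho=b$. Where $\rho<1$ we have $\sigma/\rho\le4B$. Where $\rho=1$ we have $\sigma\le b$. So, with $\mu=\mu_z$, at every $s$,
$$|\dot z/\rho|_\perp\le b,\qquad \big(E_\mu(\dot z/\rho)-e\big)(\rho-1)\ge0.\tag{4}$$

For $t\in[0,1]$ let $\rho_t=1+t(\rho-1)$, $u_t(s)=\int_0^s\rho_t$ and $w_t=z\circ u_t^{-1}$. The curve $w_t\in\Omega^1$ depends continuously on $(t,z)$, and
$$I(t):=\int_0^1R_\mu(\dot w_t)=\int_0^1\rho_t\,R_\mu(\dot z/\rho_t)\,ds .$$
The function $\lambda\mapsto\lambda R_\mu(v/\lambda)$ is convex on $(0,\infty)$, with derivative $-E_\mu(v/\lambda)$. Thus $I$ is convex. By (4) and $\int(\rho-1)=0$, we have $I'(1)\le0$. So $I$ is nonincreasing, and
$$J(w_t)\le I(t)\le I(0)=A(z).\tag{5}$$

*Step 2: returning to $\mathcal N$.* If the fields are complete, we can take $f_t(z)=\Pi w_t$. In general we apply the flow in small increments.

Put $\theta_t=\varphi_{w_t}\circ u_t$. It depends continuously on $(t,z)$ in the $C^1$ topology, and it vanishes if $t=0$ or $s\in\{0,1\}$. Choose $r>0$ so that $\psi$ is defined on $\{|a|\le r\}\times C$. Since $X$ is compact, there is a subdivision $0=t_0<\dots<t_l=1$ such that $\|\theta_t-\theta_{t_i}\|_\infty\le r$ for all $t\in[t_i,t_{i+1}]$ and $z\in X$. Set $\zeta_0=z$ and
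$$\zeta_t=\psi(\theta_t-\theta_{t_i},\zeta_{t_i})\quad\text{for }t\in[t_i,t_{i+1}],\qquad f_t(z)=\zeta_t\circ u_t^{-1}.$$

We check by induction on $i$ that this is defined. If $\zeta_{t_i}$ has image in $C$, then $\zeta_t$ is defined on $[t_i,t_{i+1}]$. Repeated use of (1) gives $\dot\zeta_t=T(\dot z+K\dot\theta_t)$, where $T$ is a composition of maps $d\psi^a$. So the velocity of $f_t(z)$ has the form
$$T\big(\dot w_t+K\tau(\mu(w_t),\dot w_t)\big).\tag{6}$$
Thus $f_t(z)$ has constant charge, and its action is $J(w_t)\le A(z)\le c$ by (5). It is also homotopic to $z$. Hence it belongs to $\mathcal N^c$ and has image in $C$, which continues the induction.

*Step 3: the bound.* Let $v$ be a velocity of $f_1(z)$. By (6), $R_0(v)$ is a value of $R_0(\dot w_1)$. By (4), these values are bounded above independently of $X$ and $z$. Since $v$ is based in $C$, Lemma 1(4) bounds the component $v^\perp$ orthogonal to $V$. Finally,
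$$v=v^\perp+K\tau(N(v),v^\perp),\qquad |N(v)|\le B .$$
So $|v|\le\Lambda$, where $\Lambda$ depends only on $L$, $K$, $C$ and $B$.

The last assertion follows because $A$ is bounded on $\mathcal N^c_\Lambda$. ∎

## 4. Proof of Theorem A

In this section $L$ is $C^1$. Using its extension to $U\times\mathbb E$, put
$$dA(z)\xi=\int_0^1\big(\partial_xL(z,\dot z)\cdot\xi+\partial_vL(z,\dot z)\cdot\dot\xi\big)ds,\qquad \|dA(z)\|=\sup_{\xi\in\Xi}dA(z)\xi .$$

**Lemma 5.** If $z_j\in\mathcal N^c_\Lambda$ and $\|dA(z_j)\|\to0$, then a subsequence converges uniformly to a solution $z\in\mathcal N^c$, with $A(z_j)\to A(z)$.

*Proof.* All velocities lie in a compact set $Z\subset TM$. Put $P_j=\partial_vL(z_j,\dot z_j)$. Let $G_j$ be the primitive of $\partial_xL(z_j,\dot z_j)$ with the same mean as $P_j$. Then
$$dA(z_j)\xi=\int(P_j-G_j)\cdot\dot\xi .$$
If $\eta$ is continuous and $|\eta|\le1$, then $\frac12(\eta-\int\eta)$ is the derivative of an element of $\Xi$. Hence
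$$\|P_j-G_j\|_{L^1}\le2\|dA(z_j)\|\to0 .$$
The $z_j$ and $G_j$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, $z_j\to z$ and $G_j\to P$ uniformly, $P_j\to P$ almost everywhere, and $\mu_{z_j}\to\mu$.

By Lemma 1(3), the map $\mathcal L(x,v)=(x,\partial_vL(x,v))$ is a homeomorphism from $Z$ onto a compact set. The continuous curve $(z,P)$ lies in this set almost everywhere, and hence everywhere. Therefore $(z_j,\dot z_j)$ converges almost everywhere to the continuous curve $\mathcal L^{-1}(z,P)$.

By dominated convergence, $z$ is $C^1$ and $(z,\dot z)=\mathcal L^{-1}(z,P)$. Moreover $N(\dot z)=\mu$, $A(z_j)\to A(z)$, and
$$P(s)-P(0)=\int_0^s\partial_xL(z,\dot z).$$
This is the Euler–Lagrange equation of the extended Lagrangian, and it pulls back to the equation in any chart of $M$. Finally $z\in\mathcal O$, because $\mathcal O$ is closed in $\Omega$. ∎

Say that $X$ *deforms to* $X'$ if some continuous map $X\to X'$ is homotopic in $\mathcal O$ to the inclusion of $X$. Then $\operatorname{cat}X\le\operatorname{cat}X'$, and every homology class of $\mathcal O$ carried by $X$ is carried by $X'$.

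**Proposition 6.** Let $\mathcal N^c$ be bounded and let $m\le c$. Let $\mathcal V\subset\mathcal O$ be an open set, possibly empty, that contains all solutions in $\mathcal N$ of action $m$. Then there is $\varepsilon>0$ with the following property. Every compact $X\subset\mathcal N^{\min(c,m+\varepsilon)}$ deforms to a compact $X_1\subset\mathcal N$ such that $X_1\setminus\mathcal V$ deforms to a compact set $X_2\subset\mathcal N\cap\{A<m\}$.

*Proof.* Take $\Lambda$ from Proposition 4. By Lemma 5, there is $\eta>0$ such that
$$\|dA(z)\|>\eta\quad\text{for all }z\in\mathcal N^c_\Lambda\setminus\mathcal V\text{ with }|A(z)-m|\le\eta .\tag{7}$$

Let $z\in\mathcal N^c_\Lambda$. The $C^1$ function $R_{\mu_z}-L$ is nonnegative on $U\times\mathbb E$ and vanishes along $(z,\dot z)$. So $R_{\mu_z}$ and $L$ have the same differential there. The differential of $R$ is uniformly continuous on compact sets. By Lemma 3 and (3), we can therefore fix $\delta\in(0,\delta_0]$ such that, for all $z\in\mathcal N^c_\Lambda$ and $\xi\in\Xi$,
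$$A\big(\Pi\,\pi(z+\delta\xi)\big)\le\int R_{\mu_z}(z+\delta\xi,\dot z+\delta\dot\xi)\le A(z)+\delta\,dA(z)\xi+\frac{\delta\eta}2 .\tag{8}$$

Put $\varepsilon=\delta\eta/2$ and $X_1=f_1(X)$, with $f_t$ as in Proposition 4. For each $z\in X_1\setminus\mathcal V$ there is $\xi\in\Xi$ with
$$A(z)+\delta\,dA(z)\xi<m-\varepsilon .\tag{9}$$
Indeed, if $A(z)<m-\eta$, take $\xi=0$. Otherwise use (7) and $A(z)\le m+\varepsilon$.

Condition (9) is open in $z$ and convex in $\xi$. A partition of unity gives a continuous choice $z\mapsto\xi_z$ on the compact set $X_1\setminus\mathcal V$. Let $X_2$ be the image of this set under $z\mapsto\Pi\,\pi(z+\delta\xi_z)$. This map is homotopic to the inclusion, and $A<m$ on $X_2$ by (8) and (9). ∎

**Proof of (a) and (b).** Let $X\subset\mathcal N^c$ be compact and nonempty. For $1\le j\le\operatorname{cat}X$ put
$$m_j=\inf\{\max_YA:\ Y\subset\mathcal N\text{ compact},\ \operatorname{cat}Y\ge j\}.$$
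Then $-\infty<\inf_{\mathcal N}A=m_1\le m_2\le\dots\le c$.

Suppose $m_i=m_j=m$ with $i\le j$, and suppose there are exactly $l<\infty$ solutions in $\mathcal N$ of action $m$. We show that $l\ge j-i+1$.

Let $\mathcal V$ be the union of the open uniform balls of radius $r$ about these solutions. Choose $r$ so small that the balls of radius $2r$ are contractible in $\mathcal O$; linear interpolation followed by $\pi$ gives the contraction. Take $\varepsilon$ from Proposition 6, and a compact $Y\subset\mathcal N^{\min(c,m+\varepsilon)}$ with $\operatorname{cat}Y\ge j$. (If $c\le m+\varepsilon$, take $Y=X$.) The sets $Y_1,Y_2$ given by Proposition 6 satisfy
$$j\le\operatorname{cat}Y_1\le\operatorname{cat}(Y_1\setminus\mathcal V)+l\le\operatorname{cat}Y_2+l\le i-1+l .$$
The last inequality holds because $A<m_i$ on $Y_2$.

Summing over the distinct values of the $m_j$ proves (b). The case $i=j=1$ proves (a).

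**Proof of (c).** We first record an approximation fact. Let $Y\subset\mathcal O$ be compact. The Bernstein polynomials $B_nw$ have the same endpoints as $w$, and converge to $w$ uniformly in $w\in Y$. For large $n$, the inclusion of $Y$ is therefore homotopic to $w\mapsto\pi\circ B_nw$.

This map is continuous into $\Omega^1$. It factors through a compact subset of an open set in a finite-dimensional affine space, and hence through a finite polyhedron. This has two consequences:

- The image of $H_*(Y;\mathbb F)$ in $H_*(\mathcal O;\mathbb F)$ is finite-dimensional.
- Applying $\Pi$, we see that every homology class of $\mathcal O$ is carried by a compact subset of $\mathcal N$.

Fix $c$ and take $\Lambda$ from Proposition 4. The set $Y$ of $\Lambda$-Lipschitz paths in $\mathcal O$ is compact. Choose a class $\alpha\in H_*(\mathcal O;\mathbb F)$ not carried by $Y$. By Proposition 4, no compact subset of $\mathcal N^c$ carries $\alpha$. Hence
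$$m=\inf\{\max_XA:\ X\subset\mathcal N\text{ compact and carrying }\alpha\}$$
lies in $[c,\infty)$. If no solution had action $m$, then Proposition 6, applied to $\mathcal N^{m+1}$ with $\mathcal V=\emptyset$, would contradict the definition of $m$. Since $c$ is arbitrary, there are solutions with action tending to $+\infty$.

Finally, suppose $M$ is not contractible. If $\pi_1(M)$ is infinite, then $H_0(\Omega;\mathbb F)$ is infinite-dimensional.

If $\pi_1(M)$ is finite, the universal cover $\tilde M$ is not contractible, because a nontrivial finite group cannot act freely on a contractible manifold. So $\tilde M$ has nonzero homology in some degree at least $2$, over some field $\mathbb F$. Serre's theorem [S, Ch. IV] states that if a simply connected space has such homology, and its $\mathbb F$-homology vanishes in all large degrees, then its loop space has nonzero $\mathbb F$-homology in infinitely many degrees. Each component of $\Omega$ is homotopy equivalent to the loop space of $\tilde M$, so $H_*(\Omega;\mathbb F)$ is infinite-dimensional. ∎

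Completeness cannot be dropped from (c). Remove from the Minkowski plane a point whose time coordinate exceeds those of $p$ and $q$, and take $K=\partial_t$. Curves of constant charge have affine time coordinate, so all sublevels are bounded. Yet only one geodesic joins $p$ to $q$.

## 5. Proof of Theorem B

Sections 2 and 3 do not require $L$ to be differentiable in $x$. So $m=\inf_{\mathcal N}A$ is finite.

*The lower bound.* Let $z\in\mathcal O$ be Lipschitz with almost everywhere constant charge. Approximate $\dot z$ in $L^1$ by uniformly bounded continuous functions with the same integral, integrate, and apply $\pi$. This gives $w_j\in\Omega^1\cap\mathcal O$ with bounded speeds, such that $w_j\to z$ uniformly and $\dot w_j\to\dot z$ in $L^1$. By Lemma 2 and (3),
$$A(z)=\lim A(w_j)=\lim A(\Pi w_j)\ge m .$$

*Attainment.* By Proposition 4 there is a minimizing sequence $z_j\in\mathcal N^c_\Lambda$. Its velocities lie in a compact set $Z\subset TM$. We may assume that $z_j\to z$ uniformly and $\mu_{z_j}\to\mu$.

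Put $\delta=\delta_0/(2\Lambda)$. Since $(z_j-z_i)/(2\Lambda)\in\Xi$, Lemma 3 and (3) give
$$m\le\int R_{\mu_{z_i}}\big((1-\delta)z_i+\delta z_j,\ (1-\delta)\dot z_i+\delta\dot z_j\big).$$
Consider the pairs $v=(x,u)$ and $v'=(x',u')$ in $Z$ for which $(1-\delta)x+\delta x'$ lies in the compact set of Lemma 3. On this compact set of pairs, define the continuous function
$$\Gamma(v,v')=(1-\delta)L(v)+\delta L(v')-R_{N(v)}\big((1-\delta)x+\delta x',\ (1-\delta)u+\delta u'\big).$$
The preceding inequality shows that
$$\limsup_{i,j\to\infty}\int\Gamma(\dot z_i,\dot z_j)\le0 .\tag{10}$$

Suppose $x=x'$ and $N(v)=N(v')$. Then $L=R_{N(v)}$ at both vectors, so $\Gamma(v,v')\ge0$ by convexity. By (H2), equality forces $u-u'\in V_x$, and then $v=v'$ because the charges agree.

By compactness, for every $\varepsilon>0$ there is therefore $\kappa>0$ such that
$$\Gamma(\dot z_i,\dot z_j)\ge\kappa\,\mathbf 1_{\{|\dot z_i-\dot z_j|\ge\varepsilon\}}-o(1)$$
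uniformly in $s$, as $i,j\to\infty$. By (10), the bounded sequence $\dot z_j$ is Cauchy in measure. So $\dot z_j\to\dot z$ in $L^1$. Hence $N(\dot z)=\mu$ almost everywhere and $A(z)=m$. ∎

## 6. The affine case and Corollary C

**Theorem A contains the theorems of [CC].** Under their assumptions,
$$L(v+aK)=L(v)+a\,(Q(v)+d)+\tfrac12a^2Q(K),$$
which gives (H1). On $\ker Q$ we have
$$R_\mu=L+\frac{(d-\mu)^2}{2|Q(K)|},$$
and there $L$ equals the strongly convex function $L-Q^2/Q(K)$. This gives (H2).

A bound on the charges in a sublevel gives a uniform bound for $\int\|\dot z\|^2$ in a complete metric [CC, proof of Lemma 5.3]. So $\mathcal N^c$ is bounded in our sense. If the sublevel is instead precompact, its charges are bounded [CC, Theorem 7.6], and the same estimate applies on a compact set.

It remains to compare $H^1$ and $C^1$ curves. Let $z$ be an $H^1$ curve of constant charge, and let $w_j\in\Omega^1$ converge to it in $H^1$. Here $\tau(\mu,v)=(\mu-N(v))/Q(K)$, and $\mu(w_j)$ is a weighted mean of $N(\dot w_j)$. So $\dot\varphi_{w_j}\to0$ in $L^2$, and
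$$\Pi w_j\to z\ \text{ uniformly},\qquad A(\Pi w_j)\to A(z).\tag{11}$$
The two infima therefore agree. In particular, if their sublevel is nonempty then so is $\mathcal N^c$, unless $c$ is the infimum. In that exceptional case their hypothesis already asserts that a minimizer exists.

**Proof of Corollary C.** If $S$ is compact, the lower bound on $L$ holds automatically, by the Dini argument in Lemma 1(4).

Let $\Delta\in\mathbb R^k$ be the prescribed change in $t$. Work on $M=S\times(\mathbb R^k/\mathbb Z^k)$ with $K_i=\partial_{t_i}$. Let $\mathcal O$ consist of the paths whose lift changes $t$ by $\Delta$. It is homeomorphic to the path space between the given points of $S\times\mathbb R^k$.

Condition (H1) is assumed, and
$$R_\mu(\nu,a)=\max_{a'}\big(L(\nu,a')-\mu\cdot a'\big)+\mu\cdot a .$$
An attained maximum of strictly convex functions is strictly convex, and $R_\mu(\nu,0)\ge L(\nu,0)$. So (H2) holds.

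Let $z=(x,t)\in\mathcal N^c$ have charge $\mu$. Take $a'=\Delta-\mu/|\mu|$, or $a'=\Delta$ if $\mu=0$. Then
$$c\ge\int R_\mu(\dot z)\ge\int L(\dot x,a')+|\mu| .$$
Since $|a'|\le|\Delta|+1$, this bounds both $|\mu|$ and the length of $x$. So every $\mathcal N^c$ is bounded. Also $\mathcal N\neq\emptyset$, since $\Pi$ is defined everywhere. Theorem A now applies. ∎

For example, on a compact $S$ the corollary covers $L=e^{|\nu|^2}+a\,\omega(\nu)-\beta(x)\cosh a$, for any $C^1$ one-form $\omega$ and any $C^1$ function $\beta>0$.

## 7. Proof of Theorem D

### Preliminaries

For $\lambda>0$ we have $R_{\lambda\mu}(\lambda v)=\lambda^2R_\mu(v)$ and $\tau(\lambda\mu,\lambda v)=\lambda\tau(\mu,v)$.

Both $L$ and $\partial_vL$ vanish on the zero section. By (H1) and (H2), it follows that $L<0$ on $V\setminus0$, that $R_0=0$ on $V$, and that $R_0>0$ off $V$. Hence $W=R_0+(R_0-L)$ is positive off the zero section, and $W\ge R_0$. By Lemma 1(2), $R_\mu(0)>0$ for $\mu\ne0$.

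Replacing $K$ by $-K$ changes the sign of the charge, exchanges $\mathcal C_+$ and $\mathcal C_-$, and preserves $W$. So it suffices to treat $\mathcal C_+$ and nonpositive charges.

The strictly concave function $a\mapsto L(v+aK)$ has maximum $R_0(v)\ge0$. Let $F(v)$ be its largest zero. Then $v+aK\in\mathcal C_+$ exactly when $a\ge F(v)$. For $a>F(v)$, both $L$ and $N$ are negative at $v+aK$. These two facts show that $F$ is lower and upper semicontinuous. It is also positively homogeneous of degree one and invariant under the flow, and $F(v+aK)=F(v)-a$.

For $m\ge0$ put
$$D_m=R_{-m}-mF .$$
Taking $a=F(v)$ in the maximum shows that $D_m\ge0$. Moreover, $D_m$ is unchanged by the flow and by adding multiples of $K$.

Over a compact subset of $M$, choose $b$ with $|\tau(0,v)|+|F(v)|\le b\sqrt{W(v)}$. If $N(v)=-m$, then
$$L(v)=R_{-m}(v)\ge R_0(v)+m\tau(0,v).$$
Hence $W(v)\le L(v)-2m\tau(0,v)=D_m(v)+m\big(F(v)-2\tau(0,v)\big)$. Using $2bm\sqrt W\le\frac12W+2b^2m^2$, we obtain
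$$W(v)\le2L(v)+4b^2m^2,\qquad W(v)\le2D_m(v)+4b^2m^2 .\tag{12}$$

By the first inequality, if the curves in $\mathcal N^c$ stay in a compact set and have bounded charges, then $\int W(\dot z)$ is bounded. In particular, their lengths are bounded.

### Proof of (a)

We may assume $c>0$. Let $z\in\mathcal N^c$ have charge $-m\le0$. All constants below are independent of $z$. Put
$$T=\int_0^1F(\dot z),\qquad \gamma(s)=\psi\Big(\int_0^sF(\dot z),\ z(s)\Big).$$
By (1), $F(\dot\gamma)=0$. So $\gamma$ has velocity in $\mathcal C_+$, and it joins $p$ to $\psi^T(q)$.

If $T\le T_1$, continue $\gamma$ along the orbit of $K$ to $\psi^{T_1}(q)$. Since $0$ and $K$ belong to $\mathcal C_+$, the resulting curve can be parametrized as a $C^1$ curve with velocity in $\mathcal C_+$. By global hyperbolicity, its length is at most some constant $\ell(T_1)$.

Apply this with $T_1=0$. If $T\le0$, the orbit segment from $\psi^T(q)$ to $q$ has length at most $\ell(0)$. It lies in a fixed compact set, where $|K|$ is bounded below. So $T\ge-T_0$ for a constant $T_0\ge0$. It follows that
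$$0\le\int D_m(\dot z)=A(z)-mT\le c+mT_0,\qquad mT\le c .\tag{13}$$

*Small charges.* Put $\rho=\sqrt{2(c+T_0)+1}$. Let $C_0$ be a compact set containing all curves from $p$ with $\int\sqrt W\le\rho+1$. Take $b$ as in (12) for $C_0$, and put $m_0=\min\{1,1/(2b)\}$.

Suppose $m\le m_0$. On any initial interval where $\int\sqrt{W(\dot z)}\le\rho+1$, inequalities (12) and (13) give $\int W(\dot z)\le\rho^2$. By Cauchy–Schwarz, $\int\sqrt{W(\dot z)}\le\rho$ on that interval. So this integral never reaches $\rho+1$, and $z$ stays in $C_0$.

*Large charges.* Suppose $m\ge m_0$. Then $T\le c/m_0$ by (13). So $\gamma$ has length at most $\ell=\ell(c/m_0)$ and lies in a fixed compact set. Over this set, convexity and homogeneity give a constant $b_1>0$ with
$$R_{-m}(v)\ge m^2R_{-1}(0)+m\,\partial_vR_{-1}(0)[v]\ge\frac{m^2}{b_1}-b_1m|v|$$
and $|\tau(-m,v)|\le b_1(m+|v|)$.

Now $R_{-m}(\dot\gamma)=D_m(\dot\gamma)=D_m(\dot z)$. So (13) gives
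$$m^2/b_1-b_1m\ell\le c+mT_0,$$
which bounds $m$.

Write $z=\psi(\varphi,\gamma)$, where $\varphi(s)=-\int_0^sF(\dot z)$. Since $z$ has charge $-m$, we have $\dot\varphi=\tau(-m,\dot\gamma)$. Thus $|\varphi|\le b_1(m+\ell)$, and $z$ stays in a fixed compact set.

In both cases the images and charges are bounded, so $\mathcal N^c$ is bounded by (12). Since $K$ is complete, $\mathcal N\ne\emptyset$. Theorem A gives the geodesics.

### Proof of (b)

*Global hyperbolicity.* Let $\gamma$ join $p$ to $q$ with velocity in $\mathcal C_+$. The curve $\tilde\gamma(s)=\psi(s,\gamma(s))$ joins $p$ to $\psi^1(q)$, and $F\le-1$ on its velocity. So $L$ and $N$ are negative along it.

Reparametrize $\tilde\gamma$ proportionally to $\int|N(\dot{\tilde\gamma})|$. Its charge becomes constant and its action is negative. By hypothesis and (12), it lies in a fixed compact set and has bounded length. The same then holds for $\gamma(s)=\psi(-s,\tilde\gamma(s))$.

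*Completeness.* Suppose $L(-v)=L(v)$. Let $z$ start at $p$, with $\int\sqrt{W(\dot z)}\le\rho$. After reparametrizing proportionally to $\int(1+\sqrt{W(\dot z)})$, we have $W(\dot z)\le(\rho+1)^2$.

Put $\varphi(s)=\int_0^s\tau(0,\dot z)$ and $\zeta=\psi(\varphi,z)$. Then $N(\dot\zeta)=0$ and $L(\dot\zeta)=R_0(\dot z)\le(\rho+1)^2$. By reversibility, the loop $s\mapsto\zeta(4s(1-s))$ at $p$ has charge zero and action at most $16(\rho+1)^2$. So $\zeta$ lies in a compact set $C$ independent of $z$.

The vector $v=d\psi^\varphi(\dot z)$ is based in $C$ and satisfies $W(v)\le(\rho+1)^2$. Hence $\dot\varphi=\tau(0,v)$ is bounded. Therefore $z=\psi(-\varphi,\zeta)$ lies in a fixed compact set. ∎

## 8. Lorentzian and Lorentz–Finsler metrics

### Proof of Corollary E

For $L(v)=g(v,v)$ we have $R_0=g-g(K,\cdot)^2/g(K,K)$, so $W=g_R$. The sets $\mathcal C_\pm$ are the two closed causal cones.

Our definition of global hyperbolicity agrees with the usual one. In a globally hyperbolic spacetime, causal diamonds are compact, and causal curves in a compact set have bounded length. Conversely, a length bound excludes closed causal curves and, by the limit curve theorem, makes the diamonds compact. These two properties characterize global hyperbolicity [BS].

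*(1) implies (2).* A precompact sublevel has images in a compact set, and it has bounded charges by [CC, Theorem 7.6]. By (12) it is bounded. Now apply Theorem D(b).

*(2) implies (1).* The $g_R$-norm of $K$ is constant along its orbits, so $K$ is complete. By Theorem D(a) and (12), each $\mathcal N^c$ is bounded in $H^1$, and hence uniformly precompact. By (11), the sublevels of $H^1$ curves are precompact too. Theorem D(a) also gives geodesic connectedness.

*The hypotheses of [CFS] imply (2).* Under those hypotheses, the flow of $K$ identifies $M$ with $S\times\mathbb R$, and $g=g_0+2\omega\,dt-\beta\,dt^2$ with $g_0$ complete [CFS, Theorem 2.3]. Then
$$g_R=g_0+\omega^2/\beta+\beta\,(dt-\omega/\beta)^2 .$$
A curve of finite $g_R$-length projects to a curve of finite $g_0$-length, which lies in a compact subset of $S$. It follows that $t$ is bounded along the curve. So $g_R$ is complete.

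*An example with no complete spacelike Cauchy hypersurface.* Let $S=\mathbb R\times(\mathbb R/4\mathbb Z)$ with its flat metric $h$. Take unit circles $c_j$, $j\in\mathbb Z$, parametrized by arclength. Place their centres in order along $\mathbb R\times\{0\}$, with a gap of length $2^{-|j|}$ between $c_j$ and $c_{j+1}$. Strictly inside each gap choose a closed band $I_j\times(\mathbb R/4\mathbb Z)$ of width $|I_j|>0$.

Choose a smooth function $\beta>0$ which equals $1$ near each circle and satisfies $\beta\le|I_j|^2$ on the $j$-th band. By cutting off multiples of the unit angular forms near the circles, choose a smooth one-form $\alpha$ such that
$$\alpha=0\text{ on the bands},\qquad \sqrt\beta\,|\alpha|_h<1,\qquad \alpha(\dot c_j)=1-4^{-|j|}.$$
On $S\times\mathbb R$ put
$$g=h-\beta\,(dt+\alpha)^2,\qquad K=\partial_t .$$
Then $g_R=h+\beta(dt+\alpha)^2$ is complete, by the argument just given.

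A future causal curve satisfies $\dot t\ge(\beta^{-1/2}-|\alpha|_h)\,|\dot x|_h$, and the coefficient is positive. Crossing a band increases $t$ by at least $1$. So causal curves between two given points stay over a compact subset of $S$ and have bounded length. Thus $g$ is globally hyperbolic.

A smooth spacelike Cauchy hypersurface meets each orbit of $K$ exactly once, and transversally. It is therefore a graph $t=f(x)$, with induced metric $h-\beta(df+\alpha)^2\le h$. On $c_j$, the function $u=(df+\alpha)(\dot c_j)$ satisfies $|u|<1$ and has mean $1-4^{-|j|}$. So the induced length of $c_j$ is
$$\int_0^{2\pi}\sqrt{1-u^2}\le\int_0^{2\pi}\sqrt{2(1-u)}\le2\sqrt2\,\pi\,2^{-|j|}.$$
Consider the path that follows half of $c_j$ and then crosses the next gap, for $j=0,1,2,\dots$. It has finite induced length and leaves every compact set. Hence the hypersurface is incomplete. ∎

### Lorentz–Finsler metrics

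Let $L\in C^1(TM)\cap C^2(TM\setminus0)$ be positively homogeneous of degree two and invariant under $K$. Suppose that, for all $v\ne0$, the form $g_v$ is nondegenerate of index one and $g_v(K,K)<0$. We verify (H1) and (H2).

By homogeneity, $g_v(K,K)$ is bounded away from zero on each fibre. This gives (H1).

Let $H$ be a complement of $K$ in $T_xM$. For $v\in H\setminus0$, the vector $u=v+\tau(\mu,v)K$ is nonzero. The implicit function theorem gives
$$\tfrac12\partial_v^2R_\mu(v)=g_u-\frac{g_u(K,\cdot)^2}{g_u(K,K)} .$$
This form is positive definite on $H$, uniformly in $u$ by homogeneity. Since $R_\mu$ is $C^1$, it is strongly convex on $H$. This gives (H2).

For a concrete family, let $(S,h)$ be a connected complete Riemannian manifold, and let $\epsilon$ be a smooth function on $S$ with $\sup|\epsilon|$ small. On $S\times\mathbb R$ put
$$L(\nu,a)=h(\nu,\nu)-a^2+\epsilon(x)\,\frac{a^3}{\sqrt{h(\nu,\nu)+a^2}} .$$
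Its fibre Hessian is uniformly close to that of $h-dt^2$, so the conditions above hold with $K=\partial_t$.

The cones $\mathcal C_\pm$ lie in $\{|\nu|_h\le\pm2a\}$, so $L$ is globally hyperbolic. Since $R_0(\nu,a)\ge L(\nu,0)=|\nu|_h^2$, we have $W\ge|\nu|_h^2+\frac12a^2$, so $W$ is complete. Theorem D therefore applies, although the charge is not affine at any point where $\epsilon\ne0$.
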